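\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\Mod}[1]{\ (\mathrm{mod}\ #1)}

\begin{document}
\title{The level of distribution of the sum-of-digits function:\\ a polynomial exponent and moduli close to $x$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $s_q$ be the sum-of-digits function in base $q$. By work of Spiegelhofer and Toumi, $s_q \bmod b$ satisfies a Bombieri--Vinogradov theorem for moduli up to $x^{1-\varepsilon}$ with error term $x^{1-\eta}$. Toumi's explicit exponent has the form $\eta=\exp(-O(\varepsilon^{-2}))$. We obtain $\eta\gg\varepsilon^2/\log^{17}(2/\varepsilon)$, while necessarily $\eta\le\varepsilon$. Our estimate is uniform in $\varepsilon$, and it saves any power of $\log x$ for moduli up to $x\exp(-(\log x)^{1/2+o(1)})$. The proof uses a high moment in place of van der Corput's inequality and Gowers norms.
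\end{abstract}

\tableofcontents

\section{Introduction}

Let $q\ge2$, and write $s_q(n)$ for the sum of the base-$q$ digits of an integer $n\geq 0$. Let $b\ge 2$ be coprime to $q-1$. Gelfond~\cite{Gel} proved that $s_q(n)$ is equidistributed modulo $b$ along any fixed arithmetic progression, with a power saving in the error term. We are concerned with progressions that have very few terms compared with their modulus. Put
\[
N_{y,z}(a,b;r,m)=\big|\{y\le n<z:\ s_q(n)\equiv a\Mod b,\ n\equiv r\Mod m\}\big|
\]
and, for given $x$ and $a$,
\[
E(m)=\max_{\substack{0\le y<z\\ z-y\le x}}\ \max_{0\le r<m}\Big|N_{y,z}(a,b;r,m)-\frac{z-y}{bm}\Big| .
\]
The problem is to bound $\sum_{m\le D}E(m)$ with $D$ as close to $x$ as possible.

\subsection{Results on the level of distribution of the sum of digits}

For the Thue--Morse sequence ($q=b=2$), Fouvry and Mauduit~\cite{FM1} reached $D=x^{0.5924}$. They also showed~\cite{FM2} that the admissible exponent tends to $1$ as $q\to\infty$. M\"ullner and Spiegelhofer~\cite{MS} reached $D=x^{2/3-\varepsilon}$ for $q=b=2$, and Spiegelhofer~\cite{Spi} then obtained level of distribution $1$.

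\begin{thmx}[Spiegelhofer, 2020]\label{ThmA}
Let $q=b=2$. For each $\varepsilon>0$ there is $\eta>0$ with $\sum_{m\le x^{1-\varepsilon}}E(m)\ll_\varepsilon x^{1-\eta}$.
\end{thmx}

Toumi~\cite{Tou} treated general $q$ and $b$ and computed the exponent.

\begin{thmx}[Toumi, 2025]\label{ThmB}
Let $(b,q-1)=1$ and $0<\varepsilon<1$. Then $\sum_{m\le x^{1-\varepsilon}}E(m)\ll_{\varepsilon,b,q}x^{1-\eta}$ for some $\eta>0$. As $\varepsilon\to0$, one can take
\[
\eta=\exp\big(-(25b\log q+o(1))\,\varepsilon^{-2}\big).
\]
\end{thmx}

Both proofs reduce the problem to a Gowers norm estimate of the type found by Konieczny~\cite{Kon}. Jelinek~\cite{Jel} has since refined Toumi's Gowers norm estimate. M\"ullner and Shubin~\cite{MSh}, again using Gowers norms, have extended level of distribution $1$ to several bases at once and to automatic sets, with an unspecified exponent for each fixed $\varepsilon$.

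The reduction in \cite{Spi,Tou} takes about $1/\varepsilon$ applications of van der Corput's inequality, and each application halves the exponent. The resulting $\eta$ is therefore exponentially small in $1/\varepsilon$, however well the Gowers norms are estimated. Spiegelhofer~\cite[Section~2]{Spi} asked whether one can take $D=x(\log x)^{-B}$ with error term $x(\log x)^{-A}$. Toumi suggested that $\varepsilon$ of order $1/\log\log x$ might be attainable, and asked how the constant in Theorem~\ref{ThmB} depends on $\varepsilon$.

We show that $\eta$ can be taken polynomial in $\varepsilon$, in an estimate that is uniform in $\varepsilon$.

\subsection{Notation}

We write $\e(t)=e^{2\pi it}$, $\{t\}$ for the fractional part of $t$, and $\|t\|$ for its distance to $\Z$. The symbol $\E$ denotes an average. An arc is an interval of $\R/\Z$. Throughout, $\alpha$ is a real number such that
\[
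\gamma:=(q-1)\alpha\notin\Z,
\]
and we set
\[
f(n)=\e(\alpha s_q(n)),\qquad f_\lambda(n)=f(n\bmod q^\lambda).
\]
For an even integer $p$ and $\bv\in\Z^p$ we define the correlation
\[
\rho_\lambda(\bv)=\frac1{q^{\lambda}}\sum_{y\bmod q^\lambda}\ \prod_{i=1}^pf_\lambda(y+v_i)^{(-1)^i}.
\]
It depends only on $\bv\bmod q^\lambda$, and it is unchanged when the same integer is added to all the $v_i$. Implied constants and the positive constants $c,C$ depend at most on $q$ and $\alpha$, or on $q$ and $b$. They are effectively computable.

\subsection{Main results}

\begin{thm}\label{Main}
Let $b,q\ge2$ with $(b,q-1)=1$. There are $c,C>0$, depending only on $b$ and $q$, such that for all $a\in\Z$, $x\ge2$ and $0<\varepsilon\le1$,
\[
\sum_{1\le m\le x^{1-\varepsilon}}\ \max_{\substack{0\le y<z\\ z-y\le x}}\ \max_{0\le r<m}\Big|N_{y,z}(a,b;r,m)-\frac{z-y}{bm}\Big|\le Cx^{1-\eta}\log x,
\qquad \eta=\frac{c\,\varepsilon^2}{\log^{17}(2/\varepsilon)} .
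\]
\end{thm}

Taking $z-y=m$ shows that $E(m)\ge1/b$ for $m\le x$. So no exponent larger than $\varepsilon$ is admissible, and the best exponent lies between $\varepsilon^{2+o(1)}$ and $\varepsilon$. Since $c$ and $C$ do not depend on $\varepsilon$, we may choose $\varepsilon=(\log x)^{-1/2}(\log\log x)^{10}$. Then $\eta\log x\gg(\log\log x)^3$, which gives the following.

\begin{cor}\label{Cor}
Let $(b,q-1)=1$ and $D=x\exp\big(-(\log x)^{1/2}(\log\log x)^{10}\big)$. For every $A>0$,
\[
\sum_{1\le m\le D}E(m)\ll_{A}x(\log x)^{-A},\qquad x\to\infty .
\]
\end{cor}

Theorem~\ref{Main} follows from a bound for the number of progressions on which $f$ is biased. Put
\[
S(m,r)=\max_{z\le x}\Big|\sum_{\substack{0\le n<z\\ n\equiv r\Mod m}}f(n)\Big| .
\]

\begin{thm}\label{Large}
Let $1\le D\le x/2$, $N=x/D$ and $K=\log x/\log N$. There is a set $\mathcal X$ of at most $CK^2DN^{-c}$ integers such that, for all $0<\delta\le1/2$,
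\[
\big|\{(m,r):\ D\le m<2D,\ m\notin\mathcal X,\ 0\le r<m,\ S(m,r)\ge\delta N\}\big|\le DN^{-1/2}\,\delta^{-CK\log^{17}(2K)} .
\]
\end{thm}

\begin{rem}
We do not reach $\eta\gg\varepsilon$, and Spiegelhofer's question remains open. Theorem~\ref{Large} comes closer to it if a few residue classes may be discarded. Take $D=x\exp(-(\log\log x)^{19})$ and $\delta=(\log x)^{-A}$. Then, outside a negligible set of moduli, a modulus $m$ has on average at most $x^{o(1)}$ classes $r$ with $S(m,r)\ge\delta N$.

The factor $D$ in Theorem~\ref{Large} reflects a real phenomenon. One has $s_q(n(q^j-1))=j(q-1)$ for $1\le n\le q^j$. For $x=q^{2j}$ and $N\le x^{1/3}$ this gives about $D/N$ pairs $(m,r)$ with no cancellation at all. These pairs involve few moduli, but our count does not detect how the pairs are distributed among the moduli.
\end{rem}

The input that replaces the Gowers norm is the following mean value estimate.

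\begin{thm}\label{Corr}
Let $p\ge p_0(q,\alpha)$ be even, $H=\lceil\log p\rceil$, $k=pH^{13}$ and $0<\delta\le1/2$. There is an integer $R$ with $p^2/\delta\le R\le\delta^{-CH^4}$ that has the following property. Every set $\mathcal L\subset\{0,\dots,R-1\}$ with $|\mathcal L|\ge\delta R/4$ contains $\mu_1,\dots,\mu_k$, not necessarily distinct, such that for all $\lambda\ge1$ and $Q=q^\lambda$,
\begin{equation}\label{adm}
\sum_{\bv,\bw\in(\Z/Q\Z)^p}\ \prod_{s=1}^k\Big(|\rho_\lambda(\bv+\mu_s\bw)|+\frac1Q\Big)^2\le Q^{p+1}R^k .
\end{equation}
\end{thm}

The terms with $(v_{2i-1},w_{2i-1})=(v_{2i},w_{2i})$ for all $i$ already contribute $Q^p$ to \eqref{adm}. What matters for us is that the excess in the exponent of $Q$ does not grow with $p$.

The proof of Theorem~\ref{Large} runs as follows. A biased progression contains many short biased progressions, obtained by shifting and dilating, and we count these by a high moment. This amplification is the classical one of Mordell~\cite{Mor} and Burgess~\cite{Bur}. We cut the digits into blocks, truncating carries in the spirit of Mauduit and Rivat~\cite{MR}. The short progressions are chosen so that the sum over the modulus becomes a product of convolution operators. Theorem~\ref{Corr} bounds their norms and gives square-root cancellation.

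Section~\ref{sec:tools} collects general tools, and Section~\ref{sec:digits} contains the estimate that uses the condition $\gamma\notin\Z$. Theorems~\ref{Corr}, \ref{Large} and~\ref{Main} are proved in Sections~\ref{sec:corr}, \ref{sec:large} and~\ref{sec:main} respectively.

\section{Tools}\label{sec:tools}

\subsection{Multiples of a real number}

\begin{de}
Given an integer $Q\ge 2$, a real number $\theta$ is \emph{good} if $\|t\theta\|\ge Q^{-5}$ for all integers $1\le t\le Q^3$.
\end{de}

\begin{lem}\label{Disc}
Let $Q$ be sufficiently large.
\begin{enumerate}
\item[(1)] If $\theta$ is good and $I$ is an arc, the proportion of integers $0\le h<Q^8$ with $h\theta\in I$ differs from the length of $I$ by at most $Q^{-2}$.
\item[(2)] The proportion of $\theta\in Q^{-11}\Z\cap[0,1)$ that are not good is at most $3Q^{-2}$.
\end{enumerate}
\end{lem}

\begin{proof}
By the Erd\H os--Tur\'an inequality \cite[Chapter~2, Theorem~2.5]{KN}, the difference in (1) is
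\[
\ll Q^{-3}+\sum_{t\le Q^3}\frac1{tQ^8\|t\theta\|}\ll Q^{-3}\log Q .
\]
For (2), the condition $\|t\theta\|<Q^{-5}$ defines $t$ arcs of length $2Q^{-5}/t$. They contain at most $2Q^6+t\le3Q^6$ of the $Q^{11}$ points. Now sum over $t\le Q^3$.
\end{proof}

\begin{lem}\label{Floor}
Let $Y\ge1$. As $(\beta,\theta)$ runs over $[0,Y]^2$, there are $O(Y^6)$ distinct functions $t\mapsto\lfloor\beta+t\theta\rfloor$ on $\Z\cap[0,Y]$.
\end{lem}

\begin{proof}
The function is determined by the position of $(\beta,\theta)$ relative to the $O(Y^3)$ lines $\beta+t\theta=j$ with $0\le t\le Y$ and $0\le j\le Y+Y^2$. These lines cut the plane into $O(Y^6)$ regions, edges and vertices.
\end{proof}

\subsection{Well-spread multipliers in a dense set}

\begin{lem}\label{Spread}
Let $P\ge2$, $T\ge1$, $1/\zeta\ge5$ and $k$ be integers with $\zeta k>15\log(P/\zeta)$. Let $\mathcal L\subset\{0,\dots,P^T-1\}$ have more than $(0.9P)^T$ elements. Then there are integers $0\le t<T$, $\mu_*$ and $\nu_1,\dots,\nu_k$ such that $\mu_*+P^t\nu_s\in\mathcal L$ for all $s$, and
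\begin{equation}\label{spread}
\big|\{s:\ \|\beta+\nu_s\theta\|<2\zeta\}\big|\le\Big(\frac4{3d(\theta)}+7\zeta\Big)k
\qquad(\beta\in\R,\ \theta\in P^{-1}\Z).
\end{equation}
Here $d(\theta)$ is the denominator of $\theta$ in lowest terms.
\end{lem}

\begin{proof}
For some $t<T$, some class $\mu_*$ modulo $P^t$ contains at least $0.9P$ classes modulo $P^{t+1}$ that meet $\mathcal L$. Otherwise induction on $t$ would give $|\mathcal L|\le(0.9P)^T$. So there are at least $0.9P$ integers $\nu$, distinct modulo $P$, with $\mu_*+P^t\nu\in\mathcal L$. Choose $\nu_1,\dots,\nu_k$ among them, independently and uniformly.

Fix $\theta\in P^{-1}\Z/\Z$ and one of the $1/\zeta$ arcs $[j\zeta,(j+5)\zeta)$. The probability that $\nu_s\theta$ lies in this arc is at most $\varpi=\frac{10}9(1/d(\theta)+5\zeta)$. By Chernoff's inequality, the probability that this happens for more than $\frac65\varpi k$ indices $s$ is at most $e^{-\varpi k/75}\le e^{-\zeta k/15}<\zeta/P$. Some choice therefore avoids all these $P/\zeta$ events. Every open arc of length $4\zeta$ lies in one of our arcs, and \eqref{spread} follows.
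\end{proof}

\section{A lemma on correlations of the sum of digits}\label{sec:digits}

Fix an integer $u\ge1$. Given $\bv\in\Z^p$, we call the index $i$ \emph{isolated at level $j$} if
\[
\|(v_i-v_{i'})/q^j\|\ge q^{-u}\qquad\text{for all }i'\ne i .
\]
Let $I_j$ be the number of such indices, and put $I(\bv)=\sum_{u\le j\le\lambda-2}I_j$.

As in \cite{Kon,Tou,Jel}, we find cancellation among a few terms of a recursion. Here each isolated index contributes separately, and the estimate is uniform in $p$.

\begin{lem}\label{Loss}
We have $|\rho_\lambda(\bv)|\le\exp(-\tau I(\bv))$, where $\tau=\dfrac{\|\gamma\|^2}{(u+2)q^{u+2}}$.
\end{lem}

\begin{proof}
With all operations taken coordinatewise, let
\[
\mathfrak m_j=\max_{y\in\Z}\big|\rho_{\lambda-j}\big(\lfloor(y+\bv)/q^j\rfloor\big)\big| .
\]
Then $\mathfrak m_0=|\rho_\lambda(\bv)|$ and $\mathfrak m_\lambda=1$. Let $\mathbf d=\lfloor(y+\bv)/q^{n}\rfloor$ and $n+t\le\lambda$. Separating the $t$ lowest digits gives
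\begin{equation}\label{rec}
\rho_{\lambda-n}(\mathbf d)=\frac1{q^{t}}\sum_{z\bmod q^t}Z(z),\qquad
Z(z)=\rho_{\lambda-n-t}\Big(\Big\lfloor\frac{z+\mathbf d}{q^t}\Big\rfloor\Big)\prod_{i=1}^pf_t(z+d_i)^{(-1)^i}.
\end{equation}
The function $Z$ has period $q^t$. Since $\lfloor(z+\mathbf d)/q^t\rfloor=\lfloor(y+zq^n+\bv)/q^{n+t}\rfloor$, we have $|Z|\le\mathfrak m_{n+t}$. In particular $\mathfrak m_n$ is nondecreasing in $n$.

Now let $u\le j\le\lambda-2$, and take $n=j-u$ and $t=u+2$. If $i$ is isolated at level $j$, then $d_i\not\equiv d_{i'}\Mod{q^u}$ for all $i'\ne i$. Define $z_1,z_2$ modulo $q^t$ by
\[
z_1+d_i+1\equiv q^u,\qquad z_2+d_i+1\equiv q^{u+1}.
\]
For $z\in\{z_1,z_2\}$, no coordinate of $z+\mathbf d+1$ is divisible by $q^t$. Hence $Z(z)$ and $Z(z+1)$ have the same factor $\rho_{\lambda-n-t}$ in \eqref{rec}.

If $q^\nu$ is the highest power of $q$ dividing $m+1$ and $\nu<t$, then $f_t(m+1)=\e(\alpha-\gamma\nu)f_t(m)$. For $m=z+d_{i'}$ with $i'\neq i$, the exponent $\nu$ is less than $u$, and it is the same for $z_1$ and $z_2$. For $m=z+d_i$ it equals $u$ and $u+1$ respectively. So for some real $\phi$,
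\[
Z(z_1+1)=\e(\phi)Z(z_1),\qquad Z(z_2+1)=\e(\phi\pm\gamma)Z(z_2).
\]
Moreover
\[
|1+\e(\phi)|+|1+\e(\phi\pm\gamma)|\le4\cos(\pi\|\gamma\|/2)\le4-4\|\gamma\|^2 .
\]
The $2I_j$ residues $z_1,z_2$ obtained from the isolated indices are distinct. Writing $\sum Z(z)=\frac12\sum(Z(z)+Z(z+1))$, we get
\[
\mathfrak m_{j-u}\le\big(1-2\|\gamma\|^2q^{-u-2}I_j\big)\,\mathfrak m_{j+2}.
\]
These inequalities can be chained as $j$ runs through a residue class modulo $u+2$. We choose a class on which $\sum I_j\ge I(\bv)/(u+2)$.
\end{proof}

\section{Proof of Theorem~\ref{Corr}}\label{sec:corr}

\subsection{Parameters and first reduction}

Throughout this section $p$ is large in terms of $q$ and $\alpha$. Let $u$ be the least integer with $q^u\ge pH^7$, and set
\[
\zeta=q^{-u},\qquad \kappa=H^{-3},\qquad W=uH^3,\qquad P=q^{2W},\qquad T=\lceil40\log(1/\delta)\rceil,\qquad R=P^T.
\]
Then
\begin{equation}\label{sizes}
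u\asymp H,\qquad W\asymp H^4,\qquad p\zeta\le H^{-7},\qquad \zeta k\asymp H^6 .
\end{equation}
Also $p^2/\delta\le R\le\delta^{-CH^4}$ and $0.9^T<\delta/4$. Lemma~\ref{Spread} therefore gives elements $\mu_s=\mu_*+P^t\nu_s$ of $\mathcal L$ for which \eqref{spread} holds.

The map $(\bv,\bw)\mapsto(\bv+\mu_*\bw,P^t\bw)$ on $(\Z/Q\Z)^{2p}$ is at most $R^p$-to-one. The upper bound in Lemma~\ref{Loss} is at least $1/Q$, because $\tau I(\bv)\le\zeta p\lambda\le\log Q$. So the left side of \eqref{adm} is at most
\begin{equation}\label{red}
4^kR^p\sum_{\bv,\bw}\Omega(\bv,\bw),\qquad \Omega(\bv,\bw)=\exp\Big(-2\tau\sum_{s=1}^kI(\bv+\nu_s\bw)\Big).
\end{equation}
We call $(\bv,\bw)$ a \emph{configuration}. Its coordinates are integers with digits in the positions $0,\dots,\lambda-1$. We shall show that a configuration with few isolated indices is essentially determined by half of its digits.

\subsection{Partners and cells}

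Fix a configuration. Suppose that $i$ is not isolated at level $j$ for the vector $\bv+\nu_s\bw$. Its \emph{partner} $\pi(i,j,s)$ is then the least $i'\ne i$ such that
\begin{equation}\label{close}
\Big\|\frac{v_i-v_{i'}+\nu_s(w_i-w_{i'})}{q^j}\Big\|<\zeta .
\end{equation}
This condition involves only the digits in positions below $j$. The \emph{mass} of a set $\mathcal C$ of indices is
\[
\omega_{ij}(\mathcal C)=\frac1k\,\big|\{s:\ \pi(i,j,s)\text{ exists and lies in }\mathcal C\}\big| .
\]

Let $U=\max(0,\lfloor(\lambda-2)/W\rfloor-1)$, so that $\lambda-UW\le3W$. A \emph{cell} is a pair $(i,g)$ with $1\le i\le p$ and $1\le g\le U$. We attach to it the sets of levels
\[
J_g=\{gW,gW+1,\dots,(g+1)W\},\qquad J_g'=\{gW+u,gW+2u,\dots,(g+1)W\}.
\]
We also attach to it the digits of $w_i$ in positions $[(g-1)W,gW)$ and the digits of $v_i$ in positions $[gW,(g+1)W)$. Note that $J_g\subset[u,\lambda-2]$ and $|J_g'|=H^3$.

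Let $\mathcal H=\mathcal H(i,g)$ be the set of $i'$ such that $\omega_{ij}(\{i'\})\ge\kappa$ for some $j\in J_g$. We give the cell the first of the following types that applies. It is
\begin{itemize}
\item \emph{lonely} if $\omega_{ij}(\{1,\dots,p\})<0.95$ for some $j\in J_g$;
\item \emph{diffuse} if $|\mathcal H|>H^2$, or if $\omega_{ij}(\mathcal H)<0.9$ for some $j\in J_g$;
\item \emph{switching} if $|\mathcal H|\ge2$;
\item \emph{paired} otherwise.
\end{itemize}
For a paired cell, $\mathcal H$ has one element, called the \emph{mate}, and its mass is at least $0.9$ at every level of $J_g$. Since $J_g$ and $J_{g+1}$ share a level, paired cells $(i,g)$ and $(i,g+1)$ have the same mate.

Let $n_0$ be the number of lonely cells and $n_*$ the number of cells that are not paired. Each level lies in at most two of the sets $J_g$, so $\sum_sI(\bv+\nu_s\bw)\ge kn_0/40$. By \eqref{sizes} we have $\tau k\gg H^5$, and hence
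\begin{equation}\label{lonely}
\Omega(\bv,\bw)\le q^{-2Wn_0}.
\end{equation}

\subsection{Ordering the indices}

We shall reveal the pairs $(v_i,w_i)$ one after another. The order is chosen at random, as in Radhakrishnan's proof of Br\'egman's theorem~\cite{Rad}.

Let $\prec$ be a total order on $\{1,\dots,p\}$. For a diffuse or switching cell $(i,g)$, put
\[
\begin{array}{lll}
\mathcal C=\{i':i'\prec i\}, & \sigma_0=\log_qH & \text{if it is diffuse},\\[2pt]
\mathcal C=\{i'\in\mathcal H:i'\prec i\},\quad & \sigma_0=9u/10\quad & \text{if it is switching}.
\end{array}
\]
A level $j\in J_g$ is \emph{useful} if $\omega_{ij}(\mathcal C)\ge\kappa$. The \emph{saving} of such a cell is
\[
W\cdot\mathbf 1(J_g\text{ contains a useful level})+\sigma_0\,\big|\{j\in J_g':\ j\text{ is useful}\}\big| .
\]
The saving of a paired cell is $2W$ if its mate precedes $i$, and $0$ otherwise. The saving of a lonely cell is $0$. Let $\sigma$ be the sum of the savings of all the cells.

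\begin{lem}\label{Order}
Put $G=\frac13H^3\log_qH$. For every configuration there is an order such that
\begin{equation}\label{saving}
\sigma+2Wn_0\ge pUW+Gn_* .
\end{equation}
\end{lem}

\begin{proof}
Order the indices by independent uniform times in $[0,1]$. A paired cell has mean saving $W$. A lonely cell contributes $2W\ge W+G$ to the left side of \eqref{saving}. It is enough to show that every other cell has mean saving at least $W+G$.

In such a cell, the values of $\omega_{ij}(\mathcal C)$ for an order and for its reverse add up to at least $0.9$. So each level is useful with probability at least $1/2$. Also, a useful level exists as soon as some element of $\mathcal H$ precedes $i$, which has probability $|\mathcal H|/(|\mathcal H|+1)$. A switching cell thus has mean saving at least
\[
\tfrac23W+\tfrac9{20}uH^3=\tfrac{67}{60}W\ge W+G .
\]

We claim that a diffuse cell has a useful level with probability at least $1-H^{-2}$. This is clear if $|\mathcal H|>H^2$. Otherwise there is a level at which the indices outside $\mathcal H$ have total mass at least $1/20$, and each of them has mass less than $\kappa$. Condition on the time $t$ of $i$. The mass of those among them that precede $i$ has mean $\bar\omega\ge t/20$ and variance at most $\kappa\bar\omega$. For $t\ge40\kappa$, Chebyshev's inequality shows that this mass is less than $\kappa$ with probability at most $4\kappa/\bar\omega\le80\kappa/t$. Integrating over $t$, the probability of failure is at most $40\kappa+80\kappa\log(1/\kappa)\le H^{-2}$, as claimed.

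The mean saving of a diffuse cell is therefore at least $W-WH^{-2}+\frac12H^3\log_qH\ge W+G$.
\end{proof}

\subsection{Coding the configurations}

For each configuration, fix an order satisfying \eqref{saving}. The \emph{record} of the configuration consists of
\begin{itemize}
\item this order and the type of each cell;
\item the mate of each maximal run $(i,g),(i,g+1),\dots$ of paired cells;
\item the set $\mathcal H$ of each switching cell;
\item for each diffuse or switching cell, one useful level if there is any, and the set of useful levels in $J_g'$.
\end{itemize}
The record determines $\sigma$, $n_0$, $n_*$ and the sets $\mathcal C$. There are at most $p+n_*$ runs. So the number of records with a given set of $n_*$ cells that are not paired is at most
\begin{equation}\label{records}
p!\;p^{p+n_*}\Big(3(p+1)^{H^2}(W+2)2^{H^3}\Big)^{n_*}\le p^{2p}e^{O(H^3n_*)}.
\end{equation}

\begin{lem}\label{Decode}
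At most $Q^{2p}q^{-\sigma}p^{4n_*}$ configurations have a given record.
\end{lem}

\begin{proof}
We go through the indices $i$ in the recorded order. For each $i$ we reveal all the digits of $w_i$ and then all the digits of $v_i$, in both cases starting from the lowest. At each stage, a \emph{candidate} is a configuration that has the given record and the digits revealed so far. We bound the number of values that the next digits take among the candidates.

Suppose that two candidates $(\bv,\bw)$ and $(\bv',\bw')$ have the same partner $\pi(i,j,s)\prec i$. Then \eqref{close} gives
\begin{equation}\label{two}
\Big\|\frac{v_i-v_i'}{q^j}+\nu_s\,\frac{w_i-w_i'}{q^j}\Big\|<2\zeta .
\end{equation}

\medskip\noindent\underline{Case 1: a paired cell whose mate precedes $i$.}
For any two candidates and any $j\in J_g$, inequality \eqref{two} holds for at least $0.8k$ values of $s$.

Assume that $w_i$ is known modulo $q^{(g-1)W}$, and take $j=gW$. Then $\theta=(w_i-w_i')/q^j$ lies in $P^{-1}\Z$. Since $2/3+7\zeta<0.8$, inequality \eqref{spread} forces $\theta\in\Z$. So the $W$ digits of $w_i$ attached to the cell are determined.

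Next assume that $w_i$ is known and that $v_i$ is known modulo $q^{j-1}$, where $gW<j\le(g+1)W$. Then $(v_i-v_i')/q^j$ lies in $q^{-1}\Z$. By \eqref{two} it is within $2\zeta<1/q$ of an integer, so it is an integer. Hence the $W$ digits of $v_i$ attached to the cell are determined as well. We gain a factor $q^{2W}$ over the trivial count.

\medskip\noindent\underline{Case 2: the digits of $w_i$ in a cell with a recorded useful level $j$.}
We use the argument behind Johnson's bound in coding theory~\cite{Joh}. Assume that $w_i$ is known modulo $q^{(g-1)W}$, and that $w_i\bmod q^j$ takes $n$ values among the candidates. For each value $w$ choose one candidate, and let
\[
X_w=\{(s,\pi(i,j,s)):\ \pi(i,j,s)\in\mathcal C\}\subset\{1,\dots,k\}\times\{1,\dots,p\}.
\]
Then $\kappa k\le|X_w|\le k$. For two values $w,w'$, the number $\theta=(w-w')/q^j$ lies in $P^{-1}\Z$. For fixed $w$, at most $\zeta^{-2}$ values $w'$ have $d(\theta)\le1/\zeta$. For the other values, \eqref{two} and \eqref{spread} give $|X_w\cap X_{w'}|\le9\zeta k$. By the Cauchy--Schwarz inequality,
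\[
(n\kappa k)^2\le kp\sum_{w,w'}|X_w\cap X_{w'}|\le k^2pn\,(\zeta^{-2}+9\zeta n).
\]
As $9p\zeta\le\kappa^2/2$, we get $n\le2p(\zeta\kappa)^{-2}\le p^4$. Since $j\ge gW$, the $W$ digits of $w_i$ attached to the cell take at most $p^4$ values. We gain a factor $q^W/p^4$.

\medskip\noindent\underline{Case 3: the digits of $v_i$ in positions $[j-u,j)$, for a useful level $j\in J_g'$.}
Here $w_i$ and $v_i\bmod q^{j-u}$ are known. The possible values of $v_i/q^j$ modulo $1$ are spaced $\zeta$ apart. For given $s$ and $i'\in\mathcal C$, at most two of them satisfy \eqref{close}. Every candidate satisfies \eqref{close} for at least $\kappa k$ such pairs $(s,i')$. So these $u$ digits take at most $2|\mathcal C|/\kappa$ values.

For a switching cell this is at most $2H^5\le q^{u/10}$. For a diffuse cell it is at most $2pH^3\le q^u/H$. In both cases we gain a factor $q^{\sigma_0}$.

\medskip
The blocks of digits treated above are disjoint. Counting all the other digits trivially gives the lemma.
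\end{proof}

\subsection{Final estimates}

By \eqref{lonely}, \eqref{saving} and Lemma~\ref{Decode}, the configurations with a given record contribute at most
\[
Q^{2p}q^{-pUW}(p^4q^{-G})^{n_*}\le Q^pq^{3pW}(p^4q^{-G})^{n_*}
\]
to $\sum\Omega$. We sum over the records using \eqref{records}. Since $q^G=H^{H^3/3}$, we obtain
\[
\sum_{\bv,\bw}\Omega(\bv,\bw)\le Q^pq^{3pW}p^{2p}\Big(1+e^{O(H^3)}H^{-H^3/3}\Big)^{pU}
\le Q^pR^{3p}\Big(1+\frac1{2p}\Big)^{pU}\le Q^{p+1}R^{3p}.
\]
Finally $4^kR^{4p}\le R^k$, so \eqref{red} gives \eqref{adm}. \qed

\section{Proof of Theorem~\ref{Large}}\label{sec:large}

We may assume that $N$ is large, since otherwise $\mathcal X$ can contain all the moduli. Let $Q=q^\lambda$ be the largest power of $q$ with $Q^{400}\le N$. Put
\[
\Delta=N/Q^{15},\qquad X=2D\Delta,
\]
and define $L$ by $Q^L\le X<Q^{L+1}$. Then $L\ge385$, $L\asymp K$ and $x<Q^{L+16}$.

We write $M_0,M_1,\dots$ for the digits in base $Q$ of an integer $M\ge0$, and likewise for $V$. For $12\le i<L$ put
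\[
\theta_i=\theta_i(M)=\sum_{t=1}^{11}M_{i-t}Q^{-t}.
\]
We call $M$ \emph{good} if all these $\theta_i$ are good. This depends only on $M\bmod Q^L$. By Lemma~\ref{Disc}(2), at most $6LXQ^{-2}$ integers $M<X$ are not good.

Let $\mathcal P$ be the set of primes in $(\Delta/2,\Delta]$. Then $|\mathcal P|\gg\Delta/\log N$, and a positive integer below $X$ has at most $2K$ divisors in $\mathcal P$. Let $\mathcal X$ be the set of $m\in[D,2D)$ such that $dm$ fails to be good for more than half of the $d\in\mathcal P$. Counting pairs $(m,d)$ gives
\[
|\mathcal X|\ll\frac{KLX}{Q^2|\mathcal P|}\ll\frac{K^2D}{Q}\ll K^2DN^{-1/400}.
\]

Fix $0<\delta\le1/2$, and let $\mathcal N$ be the number of pairs $(m,r)$ to be bounded. Let $p$ be the least even integer with $p\ge\max(L,p_0,48)$, and take $H,k,R$ from Theorem~\ref{Corr}. As $p\asymp K$ and $\delta\le 1/2$, it suffices to prove
\begin{equation}\label{goal}
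\mathcal N\ll DN^{-1/2}R^{6k}.
\end{equation}
If $R>Q$, this follows from $\mathcal N\le4D^2=4Dx/N$ and $x<R^{L+16}$. So we assume from now on that
\[
p^2/\delta\le R\le Q .
\]

\subsection{Step 1: Shifting and dilating}

For integers $0\le\mu<R$ and $0\le h<Q^8$ put
\[
t(\mu,h)=\mu(1+Q^{12})+hQ\le2Q^{13},\qquad
\Phi_\mu(V,M)=\E_h\,f\big(V+t(\mu,h)M\big).
\]
Let $\mathcal B$ be the set of pairs $(V,M)$ such that $0\le V<x$, $0\le M<X$, $M$ is good, and $\E_\mu|\Phi_\mu(V,M)|\ge\delta/2$.

Let $(m,r)$ be counted by $\mathcal N$. There is $N_1\le N+1$ such that $r+nm<x$ for $0\le n<N_1$ and
\[
\Big|\sum_{0\le n<N_1}f(r+nm)\Big|\ge\delta N .
\]
Let $d\in\mathcal P$ be such that $dm$ is good. Replacing $n$ by $n+d\,t(\mu,h)$ changes the sum by at most $4\Delta Q^{13}=4NQ^{-2}\le\delta N/10$. Averaging over $h$ and then over $\mu$, we get
\[
\sum_{0\le n<N_1}\E_\mu|\Phi_\mu(r+nm,dm)|\ge0.9\,\delta N .
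\]
Hence $(r+nm,dm)\in\mathcal B$ for at least $\delta N/4$ values of $n$. A pair $(V,M)$ arises in this way at most $2K$ times, because the choice of $d\mid M$ determines $m$, $r$ and $n$. Therefore
\begin{equation}\label{amplify}
\mathcal N\ll\frac{K\log N}{\delta\Delta N}\,|\mathcal B| .
\end{equation}

\subsection{Step 2: Cutting the digits into blocks}

Let $(V,M)\in\mathcal B$, $t=t(\mu,h)$ and $n=V+tM$. Then
\[
f(n)=\psi(t)\prod_{12\le i<L}f_\lambda\big(\lfloor n/Q^i\rfloor\big),\qquad
\psi(t)=f(n\bmod Q^{12})\,f\big(\lfloor n/Q^L\rfloor\big).
\]
As a function of $t$, the first factor of $\psi$ is determined by $V$ and $M$ modulo $Q^{12}$. To the second we apply Lemma~\ref{Floor} with $Y=Q^{16}$. So there are $O(Q^{120})$ possibilities for the function $\psi$.

For $12\le i<L$ we have, modulo $Q$,
\begin{equation}\label{block}
\frac n{Q^i}\equiv V_i+\mu(M_i+M_{i-12})+\Big[(\mu+hQ)\Big\{\frac M{Q^i}\Big\}+\Big\{\frac V{Q^i}\Big\}+\mu\Big\{\frac M{Q^{i-12}}\Big\}\Big].
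\end{equation}
Round $\{V/Q^i\}$ and $\{M/Q^{i-12}\}$ down to multiples $\beta_i$ and $\beta_i'$ of $R^{-2}$, and put
\[
y_i(\mu,h;\theta)=(\mu+hQ)\theta+\beta_i+\mu\beta_i' .
\]
The bracket in \eqref{block} exceeds $y_i=y_i(\mu,h;\theta_i)$ by an amount between $0$ and $Q^9Q^{-11}+1/R\le2/R$. The two numbers have the same integer part unless $\{y_i\}\ge1-2/R$. This last condition places $h\theta_i$ in one of $Q$ arcs of length $2/(QR)$. By Lemma~\ref{Disc}(1) it holds for a proportion at most $2/R+1/Q\le3/R$ of the values of $h$. Consequently
\begin{equation}\label{model}
\Psi_\mu=\E_h\,\psi(t(\mu,h))\prod_{12\le i<L}f_\lambda\big(V_i+\mu(M_i+M_{i-12})+\lfloor y_i(\mu,h;\theta_i)\rfloor\big)
\end{equation}
satisfies $|\Phi_\mu(V,M)-\Psi_\mu|\le6L/R\le\delta/8$.

Since $(V,M)\in\mathcal B$, at least $\delta R/4$ values of $\mu$ have $|\Phi_\mu(V,M)|\ge\delta/4$. By Theorem~\ref{Corr}, there is a tuple $(\mu_1,\dots,\mu_k)$ that satisfies \eqref{adm} and has $|\Psi_{\mu_s}|\ge\delta/8$ for all $s$.

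There are $O(Q^{120}R^{4L+k})$ possibilities for the data $\psi$, $(\beta_i,\beta_i')_i$ and $(\mu_s)_s$. Fix such data. Then \eqref{model} defines $\Psi_\mu$ as a function of arbitrary digits $V_{12},\dots,V_{L-1}$ and $M_0,\dots,M_{L-1}$. Put
\[
\Sigma=\sum_{V_{12},\dots,V_{L-1}}\ \sum_{\substack{M_0,\dots,M_{L-1}\\ \text{all }\theta_i\text{ good}}}\ \prod_{s=1}^k|\Psi_{\mu_s}|^2 .
\]
In this sum the digits are not required to be compatible with the data, which is allowed because all terms are nonnegative. The remaining digits of $V$ and $M$ can be chosen in at most $Q^{12+16+1}$ ways. Hence, with the maximum taken over the data,
\begin{equation}\label{BSigma}
|\mathcal B|\ll Q^{149}R^{4L+k}(8/\delta)^{2k}\max\Sigma\le Q^{149}R^{4k}\max\Sigma .
\end{equation}

\subsection{Step 3: A product of convolutions}

We expand each $|\Psi_{\mu_s}|^2$ as an average over two variables $h_s,h_s'$. The sums over the $V_i$ then separate, and the factors $\psi$ do not depend on the digits. This gives
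\begin{equation}\label{expand}
\Sigma\le\E_{\mathbf h,\mathbf h'}\Big|\sum_{M_0,\dots,M_{L-1}}\ \prod_{12\le i<L}\Gamma_i(M_i+M_{i-12};\theta_i)\Big| .
\end{equation}
Here $\Gamma_i(w;\theta)=0$ if $\theta$ is not good, and otherwise
\[
\Gamma_i(w;\theta)=\sum_{v\bmod Q}\ \prod_{s=1}^kf_\lambda\big(v+\mu_sw+\lfloor y_i(\mu_s,h_s;\theta)\rfloor\big)\,
\overline{f_\lambda\big(v+\mu_sw+\lfloor y_i(\mu_s,h_s';\theta)\rfloor\big)} .
\]
This function has period $Q$ in $w$. Define operators $\mathcal T_i$ on $\ell^2(\{0,\dots,Q-1\}^{12})$ by
\[
(\mathcal T_i\varphi)(M_{i-11},\dots,M_i)=\sum_{M_{i-12}}\Gamma_i(M_i+M_{i-12};\theta_i)\,\varphi(M_{i-12},\dots,M_{i-1}).
\]
The inner sum in \eqref{expand} equals $\langle\mathcal T_{L-1}\cdots\mathcal T_{12}\mathbf 1,\mathbf 1\rangle$. Its modulus is thus at most $Q^{12}\prod_i\|\mathcal T_i\|_{\mathrm{op}}$.

The number $\theta_i$ depends only on $M_{i-11},\dots,M_{i-1}$, the eleven coordinates common to both sides. When these are fixed, $\mathcal T_i$ acts on the remaining coordinate as a reflection followed by a convolution on $\Z/Q\Z$. This is the purpose of the factor $1+Q^{12}$ in $t(\mu,h)$. By Parseval's identity,
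\[
\|\mathcal T_i\|_{\mathrm{op}}\le\max_{\theta,\xi}|\widehat\Gamma_i(\xi;\theta)|,\qquad
\widehat\Gamma_i(\xi;\theta)=\sum_{w\bmod Q}\Gamma_i(w;\theta)\,\e(\xi w/Q).
\]
The maximum is over the good $\theta\in Q^{-11}\Z\cap[0,1)$ and over $\xi\bmod Q$, so over at most $Q^{12}$ pairs.

Fix such a pair. Expanding the $p$-th power and using the independence of the $h_s,h_s'$, we get
\[
\E_{\mathbf h,\mathbf h'}|\widehat\Gamma_i(\xi;\theta)|^p\le\sum_{\bv,\bw\in(\Z/Q\Z)^p}\ \prod_{s=1}^k
\Big|\E_h\prod_{j=1}^pf_\lambda\big(v_j+\mu_sw_j+\lfloor y_i(\mu_s,h;\theta)\rfloor\big)^{(-1)^j}\Big|^2 .
\]
The integer $\lfloor y_i(\mu_s,h;\theta)\rfloor$ lies in a given class modulo $Q$ exactly when $h\theta$ lies in a certain arc of length $1/Q$. By Lemma~\ref{Disc}(1), the average over $h$ differs from $\rho_\lambda(\bv+\mu_s\bw)$ by at most $1/Q$. Now \eqref{adm} yields
\[
\E_{\mathbf h,\mathbf h'}\|\mathcal T_i\|_{\mathrm{op}}^p\le Q^{p+13}R^k .
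\]
There are $L-12\le p$ operators, so H\"older's inequality gives
\begin{equation}\label{Sigma}
\Sigma\le Q^{12}\big(Q^{p+13}R^k\big)^{(L-12)/p}\le Q^{L+13}R^k .
\end{equation}

We combine \eqref{amplify}, \eqref{BSigma} and \eqref{Sigma}. Since $Q^L\le2D\Delta$ and $K/\delta\ll R$,
\[
\mathcal N\ll\frac{K\log N}{\delta\Delta N}\,D\Delta\,Q^{162}R^{5k}\ll\frac DN\,Q^{162}R^{6k}\log N .
\]
As $Q^{400}\le N$, this proves \eqref{goal}. \qed

\section{Proof of Theorem~\ref{Main}}\label{sec:main}

The left side of the inequality increases with $x$, so we may assume that $x$ is a power of $q$. We may also assume that $x^\varepsilon\ge2$, since otherwise the trivial bound $O(x\log x)$ suffices. By orthogonality,
\[
N_{y,z}(a,b;r,m)-\frac{z-y}{bm}=\frac1b\sum_{\ell=1}^{b-1}\e\Big(-\frac{a\ell}b\Big)\sum_{\substack{y\le n<z\\ n\equiv r\Mod m}}\e\Big(\frac\ell b\,s_q(n)\Big)+O(1).
\]
The terms $O(1)$ contribute $O(x^{1-\varepsilon})$ in total.

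Fix $\ell$ and take $\alpha=\ell/b$. Then $(q-1)\alpha\notin\Z$, because $(b,q-1)=1$. The interval $[y,z)$ meets at most two of the intervals $[tx,(t+1)x)$ with $t\in\Z$, and $f(tx+n)=f(t)f(n)$ for $t\ge0$ and $0\le n<x$. So the inner sum has modulus at most $4\max_{r}S(m,r)$.

Let $D\le x^{1-\varepsilon}$ be a power of $2$, and let $N$ and $K$ be as in Theorem~\ref{Large}. Then $1\le K\le1/\varepsilon$. Write $\Lambda=CK\log^{17}(2K)$ for the exponent in that theorem, and take $\delta=N^{-1/(4\Lambda)}$. We always have $S(m,r)\le N+1$ for $m\ge D$. Hence
\[
\sum_{D\le m<2D}\max_rS(m,r)\ll x\Big(\delta+N^{-1/4}+\min(1,K^2N^{-c})\Big).
\]
This follows from Theorem~\ref{Large} when $\delta\le1/2$, and it is trivial otherwise. Moreover
\[
\min(1,K^2N^{-c})\le(K^2N^{-c})^{1/K}\ll N^{-c/K}.
\]
Since $N=x^{1/K}$, there is $c'>0$, depending only on $b$ and $q$, such that
\[
\sum_{D\le m<2D}\max_rS(m,r)\ll x^{1-c'/(K^2\log^{17}(2K))}\le x^{1-c'\varepsilon^2/\log^{17}(2/\varepsilon)} .
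\]
Summing over the $O(\log x)$ values of $D$ and over $\ell$ completes the proof. \qed

\end{document}
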